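\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Monoid structures on the affine 3-space via pole orders]{Monoid structures on the affine 3-space\\ via pole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the classification of algebraic monoid structures on the affine 3-space, due to Arzhantsev, Avdeev, and Zaitseva. The proof studies the poles of regular functions on the group of invertible elements. It does not use the classification of commutative monoids.
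\end{abstract}

\maketitle

\section{Introduction}

An irreducible affine algebraic monoid contains its group of invertible elements as a dense open subset. Thus the monoid is known once we know the group and can tell which regular functions on it have no poles on the boundary. In this paper we show that, for monoids on the affine 3-space, this question is settled by differentiating polynomials in at most two variables.

Let $\KK$ be an algebraically closed field of characteristic zero. By a \emph{monoid structure} on $\AA^n$ we mean an associative polynomial operation $*\colon \AA^n\times\AA^n\to\AA^n$ with a two-sided unity~$\mathbf 1$. Two structures are \emph{isomorphic} if a polynomial automorphism of $\AA^n$ carries one to the other.

The commutative structures with $n\le 3$ were found by Arzhantsev, Bragin, and Zaitseva~\cite{ABZ}, and the noncommutative ones with $n=2$ by Bilich~\cite{Bi}. After further work of Zaitseva~\cite{Za}, the case $n=3$ was completed by Arzhantsev, Avdeev, and Zaitseva~\cite{AAZ}. Our aim is a simpler proof of their theorem, which we state in their notation.

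Let $p=(b,b',c,c')$ be a quadruple of non-negative integers. The quadruple \emph{symmetric} to $p$ is $(c,c',b,b')$. One calls $p$ \emph{compatible} if its entries are positive and, for some integer $d>0$,
\begin{equation}\label{compat}
c-bd\ge0,\qquad c'-b'd\ge 0,\qquad c-b(d+1)=c'-b'(d+1)<0.
\end{equation}
In this case $d=\lfloor c/b\rfloor$, and we have the polynomial
\[
Q_p=\sum_{\substack{i+j=d+1\\ i,j\ge1}}\binom{d+1}{i}x_1^{c-bi}x_2^{c'-b'j}y_1^iy_2^j .
\]

\begin{theorem}[{\cite[Theorem~1]{AAZ}}]\label{main}
Monoid structures on $\AA^3$ are classified by Table~\textup{\ref{tab}} in the following sense.
\begin{enumerate}
\item Each entry of the table is a monoid structure on $\AA^3$, and each monoid structure on $\AA^3$ is isomorphic to an entry.
\item Two distinct entries are isomorphic exactly when both have type $\mathrm{1M2A}_0$ or both have type $\mathrm{2M1A}$, and their quadruples are symmetric.
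\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Normal forms of the multiplication}\label{tab}
\renewcommand{\arraystretch}{1.4}
\(
\begin{array}{|c|c|c|c|}\hline
\text{Rank} & \text{Type} & (x_1,y_1,z_1)*(x_2,y_2,z_2) & p\\ \hline\hline
0 & \mathrm{3A} & (x_1+x_2,\ y_1+y_2,\ z_1+z_2) & \\ \hline
0 & \mathrm{U_3} & (x_1+x_2,\ y_1+y_2,\ z_1+z_2+x_1y_2) & \\ \hline
1 & \mathrm{1M2A}_0(p) & (x_1x_2,\ x_1^by_2+x_2^{b'}y_1,\ x_1^cz_2+x_2^{c'}z_1) & \text{in } \ZZ_{\ge0}^4\\ \hline
1 & \mathrm{1M2A}_1(p) & (x_1x_2,\ x_1^by_2+x_2^{b'}y_1,\ x_1^cz_2+x_2^{c'}z_1+Q_p) & \text{compatible}\\ \hline
2 & \mathrm{2M1A}(p) & (x_1x_2,\ y_1y_2,\ x_1^by_1^cz_2+x_2^{b'}y_2^{c'}z_1) & \text{in } \ZZ_{\ge0}^4\\ \hline
3 & \mathrm{3M} & (x_1x_2,\ y_1y_2,\ z_1z_2) & \\ \hline
\end{array}
\)
\end{table}

Here the \emph{rank} is the dimension of a maximal torus $T$ of the group of invertible elements.

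The proof in~\cite{AAZ}, the only earlier one we know of, attaches two commutative monoids to a given monoid by means of the theory of group embeddings, and then applies the classification of~\cite{ABZ}. That classification rests in turn on linearization of torus actions, on the description of embeddings of corank one by Demazure roots, and on a case analysis of pairs of commuting locally nilpotent derivations. The later toric approach of Nistiuk and Zaitseva~\cite{NZ} classifies monoids with so-called active groups, which excludes rank~$1$ on~$\AA^3$.

We need none of these tools, and commutativity of the monoid plays no role. The coordinates in Table~\ref{tab} come from functions with the smallest possible poles, and these functions are easy to find because differentiation along the unipotent radical does not increase the order of a pole. For part~(b), we read off $p$ from the weights of $T\times T$ in one tangent space.

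Section~\ref{prelim} recalls the standard facts on algebraic groups that we use and fixes the notation. Pole orders are studied in Section~\ref{poles}, and Theorem~\ref{main} is deduced in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

Apart from elementary algebra, the proof relies on the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item An affine algebraic monoid is isomorphic to a closed submonoid $X$ of the monoid of $N\times N$ matrices for some $N$; see \cite[Theorem~3.15]{Pu}. A closed submonoid of $\GL_N$ is a subgroup, so the invertible elements of $X$ are those with $\det\ne0$.

\item A connected solvable linear algebraic group is a semidirect product $T\ltimes U$ of a maximal torus and the unipotent radical, and its maximal tori are conjugate. A connected nonsolvable linear algebraic group of dimension~$3$ is $\SL_2$ or $\PSL_2$. See~\cite{Hu}.

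\item Unipotent groups are equivalent, as a category, to finite-dimensional nilpotent Lie algebras, and their exponential maps are isomorphisms of varieties; see \cite[IV, \S2]{DG}. In particular, a unipotent group of dimension at most $2$ is a vector group, homomorphisms of vector groups are linear, and the unipotent groups of dimension $3$ are $\mathrm{3A}$ and~$\mathrm{U_3}$.

\item Neither $\SL_2$ nor $\PSL_2$ is isomorphic to $\AA^3$ as a variety; see \cite[Lemma~2.1]{KP}.\footnote{Here is a classical argument. On $\AA^3$ every regular $3$-form is exact. A nonzero left-invariant $3$-form would thus equal $d\eta$, and by complete reducibility $\eta$ could be taken left-invariant. But then $d\eta(e,f,h)=-\eta(h,h)-2\eta(e,f)-2\eta(f,e)=0$ on the standard basis of $\mathfrak{sl}_2$.}
\end{enumerate}

Fix a monoid structure on $\AA^3$ and put $R=\KK[\AA^3]$. By (F1), the invertible elements form a connected $3$-dimensional group $G$ with $\KK[G]=R[1/\det]$. As observed in~\cite{AAZ}, this group is solvable. Indeed, otherwise the character $\det$ is trivial on $G$ by (F2); hence $\det=1$ on $\AA^3$ and $G=\AA^3$, contrary to~(F4).

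Write $G=T\ltimes U$ and put $S=\KK[U]$; this is a polynomial ring. We view functions on $T$ and on $U$ as functions of $g\in G$ through the decomposition $g=t*\xi$ with $t\in T$, $\xi\in U$. Then $\KK[G]=\KK[T]\otimes S$.

Let $\chi_1,\dots,\chi_r\in R$ be the distinct prime factors of $\det$, scaled so that $\chi_i(\mathbf 1)=1$. They are the equations of the irreducible components of $\AA^3\setminus G$, so up to numbering they depend only on the monoid. Consider the group of units of $\KK[G]$ that take the value $1$ at~$\mathbf 1$. Since $\KK[G]=R[1/\det]$, it is free abelian with basis $\chi_1,\dots,\chi_r$. Since $\KK[G]=\KK[T]\otimes S$, it is the character group of~$T$. Hence $r$ is the rank of the monoid, and
\begin{equation}\label{KG}
\KK[G]=\bigoplus_{m\in\ZZ^r}\chi^mS,\qquad\text{where }\chi^m=\chi_1^{m_1}\cdots\chi_r^{m_r}.
\end{equation}

If $r\ge1$, then $U$ is a vector space on which $T$ acts linearly by conjugation. We say that $f\in S$ has \emph{weight} $k\in\ZZ^r$ if $f(t^{-1}*\xi*t)=\chi^k(t)f(\xi)$ for all $t\in T$, $\xi\in U$. From the identity $(t_1*\xi_1)*(t_2*\xi_2)=(t_1*t_2)*(t_2^{-1}*\xi_1*t_2)*\xi_2$ we get
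\begin{equation}\label{law}
\chi_i(g_1*g_2)=\chi_i(g_1)\chi_i(g_2),\qquad u(g_1*g_2)=\chi^k(g_2)\,u(g_1)+u(g_2)
\end{equation}
for all $g_1,g_2\in G$ and every linear form $u\in S$ of weight~$k$.

Let us indicate the origins of the ideas used below. Describing an equivariant embedding by the valuations along its boundary goes back to Luna and Vust~\cite{LV}. Translation-invariant spaces of polynomials appear in the work of Hassett and Tschinkel~\cite{HT} on compactifications of vector groups. Mondal~\cite{Mo1,Mo2} studies compactifications of the plane, including equivariant ones, through the order of pole at infinity. The coordinates in Proposition~\ref{rank1} have the shape found in~\cite{ABZ} for commutative monoids, and the removal of monomials in its proof has a counterpart there. Substituting these coordinates into the group law is also the last step of the proof of part~(a) in~\cite{AAZ}. For the two-sided action on the tangent space at the zero of a monoid, see~\cite{Br}.

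\section{Pole orders}\label{poles}

Throughout this section $r\ge1$. Our goal is to locate $R$ inside~\eqref{KG}.

For a nonzero $f\in S$, let $\delta(f)=(\delta_1(f),\dots,\delta_r(f))\in\ZZ^r$ be the unique vector such that $\chi^{\delta(f)}f$ lies in $R$ and is divisible by no~$\chi_j$. Thus $\delta_j(f)$ is the order of the pole of $f$ along $\{\chi_j=0\}$. We call $\delta(f)$ the \emph{order} of~$f$; the \emph{degree} of $f$ is its usual degree as a polynomial on~$U$. Comparing vectors componentwise, we define the subspaces
\[
S_m=\{f\in S\mid \chi^mf\in R\}=\{0\}\cup\{f\ne0\mid\delta(f)\le m\},\qquad m\in\ZZ^r.
\]

\begin{proposition}\label{basic}
The order has the following properties.
\begin{enumerate}
\item $R=\bigoplus_m\chi^mS_m$.
\item Each $S_m$ is stable under the action of $T$ and under partial derivatives.
\item $\delta(f)\ge0$ for every nonzero $f\in S$.
\item Let $f,h\in S$ be nonzero and $f=\sum_{i=0}^na_ih^i$, where $a_i\in S_0$ and $a_n\ne0$. Then $\delta(f)=n\delta(h)$. If moreover $f\in S_m$, then $\chi^mf$ is a polynomial in the $a_i$, the $\chi_j$, and $\chi^{\delta(h)}h$.
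\end{enumerate}
\end{proposition}

\begin{proof}
Left and right multiplications by elements of $G$ are automorphisms of $\AA^3$, so they preserve $R\subseteq\KK[G]$.

(a) The summands in~\eqref{KG} are the eigenspaces for left multiplication by~$T$. Hence $R$ is the sum of its intersections with them.

(b) Conjugation by $T$ and right multiplication by $U$ fix $\chi^m$ and preserve $S$, so they preserve~$S_m$. In particular, for $f\in S_m$ and $\eta\in U$ the polynomial $\xi\mapsto f(\xi+s\eta)$ lies in $S_m$ for all $s\in\KK$. Then so does its coefficient of $s$, which is the derivative of $f$ along~$\eta$.

(c) Some iterated derivative of $f$ is a nonzero constant. By (b), $\delta(f)\ge\delta(1)=0$.

(d) By (c), the nonzero $a_i$ have order~$0$. If $\delta_j(h)>0$, then along $\{\chi_j=0\}$ the term $a_nh^n$ has a pole of higher order than the other terms, so $\delta_j(f)=n\delta_j(h)$. If $\delta_j(h)=0$, then no term has a pole there, and $\delta_j(f)=0$ by~(c). Finally, if $f\in S_m$, then $m\ge n\delta(h)$, so all exponents in $\chi^mf=\sum_i a_i\chi^{m-i\delta(h)}(\chi^{\delta(h)}h)^i$ are non-negative.
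\end{proof}

This is all that is needed in ranks $2$ and~$3$. The next proposition deals with rank~$1$.

\begin{proposition}\label{rank1}
Let $r=1$ and $x=\chi_1$. There exist integers $0\le b\le c$ and linear coordinates $u,v$ on $U$, both eigenvectors of $T$, such that
\[
R=\KK[x,y,z],\qquad y=x^bu,\quad z=x^cw,
\]
where one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w=v$;
\item $b>0$, $w=v+u^{d+1}$ with $d=\lfloor c/b\rfloor$, and $v$ has the same weight as $u^{d+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of $u$.} Let $b\ge0$ be the least order of an element of $S\setminus\KK$. An element of least degree in $S_b\setminus\KK$ has constant partial derivatives by Proposition~\ref{basic}(b), so its degree is~$1$. As $\KK\subseteq S_b$, the linear forms in $S_b$ make up a nonzero $T$-stable subspace. Take an eigenvector $u$ in it and complete it to an eigenbasis $u,v$ of the space of linear forms. Then $\delta(u)=b$.

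\smallskip

\emph{Choice of $w$.} Let $c\ge b$ be the least order of an element of $S\setminus\KK[u]$, and take $w$ of least degree in $S_c\setminus\KK[u]$. By Proposition~\ref{basic}(b), both partial derivatives of $w$ lie in $\KK[u]$. This means that
\[
w=\lambda v+P(u),\qquad \lambda\in\KK\setminus\{0\}.
\]
Since $P'(u)=\partial w/\partial u\in S_c$, Proposition~\ref{basic}(d) gives $b(i-1)\le c$ for each monomial $u^i$ occurring in~$P$. The monomials with $bi\le c$ belong to $S_c$, and we remove them from~$w$. If $b=0$, nothing remains of $P$; if $b>0$, only $u^{d+1}$ can remain. After rescaling $w$ and $v$ we have $w=v$ or $w=v+u^{d+1}$, and still $\delta(w)=c$. In the second case the $T$-stable subspace $S_c$ contains $v+u^{d+1}$ but not $u^{d+1}$, so the two summands have the same weight.

\smallskip

\emph{Generation.} The functions $x,y,z$ lie in $R$ and are algebraically independent. If $b=0$, then $w=v$ and $\KK[y]=\KK[u]\subseteq S_0$. In this case $R=\KK[x,y,z]$ by Proposition~\ref{basic}(a,\,d), applied with $h=v$ and $a_i\in\KK[y]$.

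Let $b>0$. Then $R$ is graded by the subspaces $R_n=x^nS_n$, $n\ge0$, and $R_0=\KK$. So $\mm=\bigoplus_{n>0}R_n$ is the ideal of a point of $\AA^3$, and $\dim\mm/\mm^2=3$. We have $S_n=\KK$ for $0\le n<b$ and $S_n\subseteq\KK[u]$ for $n<c$. By Proposition~\ref{basic}(d), it follows that $R_n\subseteq\KK[x]$ for $n<b$ and $R_n\subseteq\KK[x,y]$ for $n<c$. Since $\mm^2\cap R_n=\sum_{0<i<n}R_iR_{n-i}$, we obtain
\[
\mm^2\cap R_c\subseteq\KK[x,y],\qquad \mm^2\cap R_b\subseteq\KK[x],\qquad \mm^2\cap R_1=0.
\]
Suppose that $\alpha x+\beta y+\gamma z\in\mm^2$ with $\alpha,\beta,\gamma\in\KK$. Taking the components in $R_c$, $R_b$, $R_1$ in turn, we find $\gamma=0$, $\beta=0$, $\alpha=0$. Thus the homogeneous elements $x,y,z$ give a basis of $\mm/\mm^2$, and induction on $n$ shows that $R_n\subseteq\KK[x,y,z]$ for all~$n$.
\end{proof}

\begin{example}
Consider the multiplicative monoid of $\KK[\varepsilon]/(\varepsilon^3)$. Writing an invertible element as $x+y\varepsilon+z\varepsilon^2/2=x\exp(u\varepsilon+v\varepsilon^2/2)$, we get $y=xu$ and $z=x(v+u^2)$. Both $v$ and $u^2$ have order~$2$, while their sum has order~$1$. This is case (ii) with $b=c=d=1$.
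\end{example}

\section{Proof of Theorem~\ref{main}}\label{proof}

For part~(a) it remains to write the group law~\eqref{law} in the coordinates supplied by Section~\ref{poles}. Subscripts $1$ and $2$ on $x,y,z,u,v$ denote their values at points $g_1,g_2\in G$.

\begin{proof}[Proof of \textup{(a)}]
Take a monoid structure on $\AA^3$ and let $r$ be its rank.

\smallskip

1) $r=0$. Then $\AA^3=G=U$, and (F3) gives $\mathrm{3A}$ or $\mathrm{U_3}$.

\smallskip

2) $r=3$. Then $S=\KK$, so $R=\KK[\chi_1,\chi_2,\chi_3]$ by Proposition~\ref{basic}(a). This gives $\mathrm{3M}$.

\smallskip

3) $r=2$. Put $x=\chi_1$, $y=\chi_2$. Here $S=\KK[u]$ for a linear form $u$, say of order $(b,c)\ge0$ and weight $(k,l)$. By Proposition~\ref{basic}(a,\,d), we have $R=\KK[x,y,z]$ with $z=x^by^cu$. Setting $b'=b+k$ and $c'=c+l$, we get from~\eqref{law}
\[
z(g_1*g_2)=x_1^by_1^cz_2+x_2^{b'}y_2^{c'}z_1.
\]
This has to be a polynomial, so $b',c'\ge0$ and the structure is $\mathrm{2M1A}(p)$.

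\smallskip

4) $r=1$. Use the coordinates of Proposition~\ref{rank1}. Let $k,l$ be the weights of $u,v$, and again set $b'=b+k$, $c'=c+l$. By~\eqref{law},
\[
y(g_1*g_2)=x_1^bx_2^b(x_2^ku_1+u_2)=x_1^by_2+x_2^{b'}y_1.
\]
In case (i) we likewise have $z(g_1*g_2)=x_1^cz_2+x_2^{c'}z_1$. Hence $b',c'\ge0$ and the structure is $\mathrm{1M2A}_0(p)$. In case (ii) we have $d\ge1$ and $l=k(d+1)$, so the binomial formula yields
\begin{align*}
z(g_1*g_2)&=x_1^cx_2^c\bigl(x_2^lv_1+v_2+(x_2^ku_1+u_2)^{d+1}\bigr)\\
&=x_1^cz_2+x_2^{c'}z_1+\sum_{\substack{i+j=d+1\\ i,j\ge1}}\binom{d+1}{i}x_1^{c-bi}x_2^{c'-b'j}y_1^iy_2^j.
\end{align*}
As this is a polynomial, the term with $j=d$ shows that $c'-b'd\ge0$. The other conditions in~\eqref{compat} restate the equalities $d=\lfloor c/b\rfloor$ and $l=k(d+1)$. The inequalities $b'd\le c'<b'(d+1)$ force $b',c'>0$. So $p$ is compatible and the structure is $\mathrm{1M2A}_1(p)$.

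\smallskip

Conversely, $\mathrm{3A}$, $\mathrm{U_3}$, and $\mathrm{3M}$ are clearly monoids of the stated ranks. For any other entry, form the group $T\ltimes U$ with $k=b'-b$ and $l=c'-c$, and define $x,y,z$ on it as in 3) or~4). These functions identify the group with the open subset $\{xy\ne0\}$ or $\{x\ne0\}$ of $\AA^3$, respectively. By the computations above, the group law is the polynomial operation in the table, so the monoid axioms hold on all of $\AA^3$ by density. No other point is invertible, because the function $xy$, respectively $x$, is multiplicative.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Interchanging $y$ and $z$ in type $\mathrm{1M2A}_0$, or $x$ and $y$ in type $\mathrm{2M1A}$, replaces $p$ with the symmetric quadruple. We must show that no other entries are isomorphic. The rank is an invariant, and $\mathrm{3A}$ is commutative while $\mathrm{U_3}$ is not. So let $\varphi$ be an isomorphism between two entries of the same rank $r\in\{1,2\}$, with quadruples $p$ and~$\widetilde p$.

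In both monoids, the points $(t,0,0)$ for $r=1$, or $(t,s,0)$ for $r=2$, with $t,s\ne0$ form a maximal torus~$T$. Composing $\varphi$ with a conjugation, we may assume that $\varphi(T)=T$. Next, $\varphi$ preserves the set $\{\chi_1,\dots,\chi_r\}$, which is $\{x\}$ or $\{x,y\}$. If it interchanges $x$ and $y$, we compose it with the interchange above and replace $\widetilde p$ with the symmetric quadruple. Now $\varphi$ fixes $T$ pointwise. Hence it fixes the origin, which lies in the closure of~$T$.

In each monoid the two-sided action of $T\times T$ is linear:
\begin{align*}
(t_1,0,0)*(x,y,z)*(t_2,0,0)&=(t_1t_2\,x,\ t_1^bt_2^{b'}y,\ t_1^ct_2^{c'}z) &&\text{for } r=1,\\
(t_1,s_1,0)*(x,y,z)*(t_2,s_2,0)&=(t_1t_2\,x,\ s_1s_2\,y,\ t_1^bt_2^{b'}s_1^cs_2^{c'}z) &&\text{for } r=2.
\end{align*}
The differential of $\varphi$ at the origin is an isomorphism between the representations for $p$ and for $\widetilde p$, so they contain the same characters with the same multiplicities. For $r=2$ this gives $p=\widetilde p$, as required. For $r=1$ it shows that $p$ and $\widetilde p$ are equal or symmetric. A compatible quadruple satisfies $b\le c$ and $b'\le c'$, so two symmetric compatible quadruples are equal.

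Finally, we separate the two types of rank~$1$. The isomorphism $\varphi$ respects $T$, $U$, and $x$, so the largest order of a nonzero linear form on $U$ is the same in both monoids. So is the number $\max(b,c)$, by the previous paragraph. In type $\mathrm{1M2A}_0$ these two numbers coincide, since $u=x^{-b}y$ and $v=x^{-c}z$. In type $\mathrm{1M2A}_1$ they differ, since the linear form $v=x^{-c}z-x^{-b(d+1)}y^{d+1}$ has order $b(d+1)>c=\max(b,c)$. Therefore the two entries have the same type.
\end{proof}

\end{document}
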